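\documentclass[10pt]{iopart}
\eqnobysec

\def\qed{\vrule height8pt width6pt depth1pt}
\def\Q{{\cal Q}}
\def\P{{\cal P}}
\def\E{{\cal E}}
\def\N{{\cal N}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\def\proof{\bigskip\noindent{\bf Proof:} }
\def\prop#1{\bigskip\noindent{\bf Proposition #1.}\par}

\begin{document}

\title{A complete set of observables for the unpolarized Gowdy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete set of Dirac observables for the Gowdy 3-torus spacetimes with both polarizations, valid on the entire phase space. The observables are computed from the data on an arbitrary slice by solving linear problems. We determine exactly which values they take and show how the spacetime metric is recovered from them.
\end{abstract}

\section{Introduction}

An {\it observable} in canonical gravity is a phase space function whose Poisson brackets with the constraints vanish weakly. A set of observables is {\it complete} if it distinguishes any two physically different solutions, so that all other observables are functions of it. Complete sets are known explicitly in very few models with local degrees of freedom, particularly when space is compact.

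One such model is the polarized Gowdy model on the 3-torus \cite{Gowdy}. Torre \cite{Torre} found all of its observables in a chart where a chosen Fourier amplitude is non-zero. His construction rests on the linearity of the field equation, which is lost when the second polarization is present. The unpolarized equation does have a Lax pair \cite{BZ,Maison}, and conserved quantities have been sought by this and related means \cite{MS,Husain,AH}. The strongest results we know of are those of Niedermaier and Sedighi Jafari \cite{NSJ}. Using a limiting transition matrix, they obtain one-parameter families of observables for the unpolarized 3-torus model which commute strongly with the constraints and remain regular at the big bang. Completeness is not among their stated results. Complete sets of monodromy data are known in other settings: for cylindrical waves, where a regular axis and spatial fall-off are available \cite{KS,KSreview}, and for local solutions of the Ernst equation \cite{HE,Alekseev}.

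Here we find all observables of the unpolarized 3-torus model. No smallness, analyticity or genericity is assumed. The field degrees of freedom are encoded in the ${\rm SL}(2,{\bf R})$ charge $J$ and two smooth loops $M_+$, $M_-$ in the hyperbolic plane, which generalize the right- and left-moving amplitudes of the polarized model. We prove that solutions of the field equation correspond bijectively to triples $(J,M_+,M_-)$ obeying three explicit real conditions. The residual momentum constraint becomes the equality of two ``energies'', $\E(M_+)=\E(M_-)$. We also construct the observable which fixes the constant in the conformal factor, and we carry out the last reduction, by a circle action, globally.

Several of the tools are classical. The quadratic expression defining $M_\pm$ is that of the monodromy matrix of Breitenlohner and Maison \cite{BM}, also discussed in \cite{KS,NSJ}, and the use of a Riemann--Hilbert problem to produce solutions goes back to \cite{BZ,HE,BM}. Spatial periodicity leads to a difference equation in the spectral parameter, which we treat by the methods of Birkhoff \cite{Birkhoff} and N\"orlund \cite{Norlund}. Our formula for the conformal factor is guided by its known relation to a loop group cocycle \cite{BM} and to a tau function \cite{KN}, and by the Polyakov--Wiegmann identity \cite{PW}.

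In \S2 we define the model and its observables. In \S3 we describe the reduced phase space in terms of solutions. In \S4 we introduce $(J,M_+,M_-)$ and prove that this change of variables is a bijection. In \S5 we treat the conformal factor and the residual constraint, obtain the main theorem, and compare it with the polarized case.

\section{The model}

Spacetime is ${\bf R}^+\times{\bf T}^3$, with time coordinate $t$ and $2\pi$-periodic coordinates $(x,y^1,y^2)$. The metric is
\begin{equation}
g=\tau^{-1/2}e^{\gamma}\left[-(N^\perp)^2dt^2+(dx+N^xdt)^2\right]+\tau\,G_{ab}\,dy^ady^b .
\end{equation}
All fields are smooth functions of $(t,x)$, and $\tau>0$. The matrix $G$ lies in the hyperbolic plane ${\bf H}^2$ of real, symmetric, positive $2\times2$ matrices of determinant one, with metric $\langle A,B\rangle=\frac12\tr(G^{-1}AG^{-1}B)$. We write ${\bf H}^3\supset{\bf H}^2$ for the positive Hermitian matrices of determinant one. The model is polarized when $G$ is diagonal.

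The phase space $\Gamma$ has canonical pairs $(\gamma,\Pi_\gamma)$, $(\tau,\Pi_\tau)$ and $(G,\Pi)$, where $\Pi$ is regarded as a tangent vector to ${\bf H}^2$ at $G$. We require $\Pi_\gamma<-|\tau'|$, so that $\tau$ has a timelike gradient. The constraint functions are (see \cite{RT,NSJ})
\begin{eqnarray}
H_\perp=-\Pi_\gamma\Pi_\tau+2\tau''-\tau'\gamma'+\frac12\left(\tau^{-1}\langle\Pi,\Pi\rangle+\tau\langle G',G'\rangle\right),\\
H_x=-2\Pi_\gamma'+\Pi_\gamma\gamma'+\Pi_\tau\tau'+\langle\Pi,G'\rangle .
\end{eqnarray}
They vanish on the constraint surface $\bar\Gamma$. The set of orbits which they generate in $\bar\Gamma$ is the reduced phase space $\hat\Gamma$.

\bigskip\noindent
{\bf Definition.} {\it An {\rm observable} is a function on $\Gamma$ which is constant along these orbits, so that its Poisson brackets with the smeared constraints vanish on $\bar\Gamma$. Two observables are {\rm equivalent} if they agree on $\bar\Gamma$.}

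\section{Solution space representation of the reduced phase space}

We use the embedding variables of \cite{RT}:
\begin{equation}
\ell=-\frac1{2\pi}\int_0^{2\pi}dx\,\Pi_\gamma,\qquad T=\frac\tau\ell,\qquad X'=-\frac{\Pi_\gamma}\ell .
\end{equation}
The function $X$ is defined up to a constant and satisfies $X(x+2\pi)=X(x)+2\pi$ and $X'>|T'|$. Thus $p(x)=(T(x),X(x))$ is a spacelike slice in the half-plane $T>0$. For a point $p=(T,X)$ we write $p+a=(T,X+a)$, and we set
\begin{equation}
u=X-T,\qquad v=X+T,\qquad j=\frac12G^{-1}dG=j_u\,du+j_v\,dv .
\end{equation}
In these coordinates $g=(\ell T)^{-1/2}e^k(-dT^2+dX^2)+\ell T\,G_{ab}dy^ady^b$, and the Einstein equations are
\begin{eqnarray}
\partial_u(Tj_v)+\partial_v(Tj_u)=0,\label{field}\\
dk=2T\left(\tr j_v^2\,dv-\tr j_u^2\,du\right).\label{dk}
\end{eqnarray}
On the slice we have $k=\gamma-\ln(X'^2-T'^2)$ and
\begin{equation}
j_uu'=\frac14G^{-1}\left(G'-\frac\Pi\tau\right),\qquad j_vv'=\frac14G^{-1}\left(G'+\frac\Pi\tau\right).
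\label{slice}
\end{equation}

Smooth periodic Cauchy data for (\ref{field}) have a unique smooth periodic development on all of $T>0$ \cite{Moncrief,Chrusciel}. Let ${\cal S}$ be the set of these solutions $G$. For $G\in{\cal S}$, equation (\ref{dk}) determines $k$ up to a constant, and $k$ is periodic precisely when
\begin{equation}
\P:=k(p+2\pi)-k(p)=\int_0^{2\pi}dX\,T\langle G_T,G_X\rangle=0 .
\end{equation}
The constraints generate arbitrary deformations of the slice in a fixed solution, and the set of slices $(T(x),X(x))$ is convex. Hence $\hat\Gamma$ is the set of $(\ell,G,k)$ with $\ell>0$, $G\in{\cal S}$, $\P=0$ and $k$ solving (\ref{dk}), modulo translations of $X$.

By (\ref{field}), the real traceless matrix
\begin{equation}
J=\frac1{2\pi}\int_p^{p+2\pi}T(j_v\,dv-j_u\,du)=\frac1{4\pi\ell}\int_0^{2\pi}dx\,G^{-1}\Pi
\label{J}
\end{equation}
does not depend on the slice. So $\ell$ and $J$ are observables.

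\section{The linear system and a change of variables}

Let $w$ lie in the upper half-plane ${\bf C}^+$. We write the Lax connection as
\begin{equation}
A=(\lambda-1)j_u\,du+(\lambda^{-1}-1)j_v\,dv,\qquad \lambda=\sqrt{\frac{v-w}{u-w}},
\end{equation}
with $\Re\lambda>0$. For real $w$ we take boundary values. Then $\lambda$ is real for $w\notin[u,v]$ and imaginary for $u<w<v$. Using $\partial_vj_u-\partial_uj_v=2[j_u,j_v]$ and $\partial_v\lambda=\partial_u\lambda^{-1}=(\lambda-\lambda^{-1})/4T$, one finds
\begin{equation}
\partial_vA_u-\partial_uA_v+[A_u,A_v]=\frac{\lambda-\lambda^{-1}}{2T}\left[\partial_u(Tj_v)+\partial_v(Tj_u)\right].
\label{flat}
\end{equation}
Since $Gj=\frac12dG$, every solution of $d\Psi=A\Psi$ satisfies
\begin{equation}
d(\Psi^\dagger G\Psi)=\Psi^\dagger\left(\Re\lambda\;G_u\,du+\Re\lambda^{-1}\,G_v\,dv\right)\Psi .
\label{metric}
\end{equation}

For $G\in{\cal S}$ let $\Phi(p,q;w)\in{\rm SL}(2,{\bf C})$ be the parallel transport from $q$ to $p$. It is path independent by (\ref{flat}), and holomorphic in $w$. Along a non-null path $A$ is bounded by a multiple of $1+|u-w|^{-1/2}+|v-w|^{-1/2}$, which is uniformly integrable. Therefore $\Phi$ extends continuously to $\Im w\geq0$. A simultaneous translation of $X$ and $w$ leaves $\lambda$ unchanged, so $\Phi(p+a,q+a;w+a)$ is $2\pi$-periodic and smooth in $a$, with continuous derivatives. For $p$ and $q$ on a slice, (\ref{slice}) expresses $\Phi$ as a path-ordered exponential of the canonical variables.

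The transport over one period is holomorphic near $w=\infty$ and real for large real $w$. Because $\lambda=1-T/w+O(w^{-2})$, it has the expansion
\begin{equation}
B(w):=\Phi(p+2\pi,p;w)=I+\frac{2\pi J}w+O(w^{-2}).
\label{B}
\end{equation}

We need some notation for $J$. Let $\nu=\sqrt{-\det J}$, chosen non-negative or positive imaginary. Let $\eta$ be a unit vector with $J\eta=\nu\eta$, taken real if $\nu$ is real and equal to $\eta_0=(1,0)^{\rm T}$ if $J=0$. Call $J$ {\it hyperbolic} if $\det J<0$. In that case define $\tilde\eta$ by $J\tilde\eta=-\nu\tilde\eta$ and $\det(\eta,\tilde\eta)=1$, define $N$ by $N\tilde\eta=\eta$ and $N\eta=0$, and put $\N=\{I+cN:c\in{\bf C}\}$. Otherwise put $\N=\{I\}$. The eigenvalues of ${\rm ad}\,J$ are $0$ and $\pm2\nu$, so for a constant matrix $U$, and $z\to\infty$ along a ray,
\begin{equation}
z^{-J}Uz^J\to I\quad\Longleftrightarrow\quad U\in\N .
\label{shear}
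\end{equation}
Powers are always defined with the principal logarithm.

\bigskip\noindent
{\bf Definition.} {\it A {\rm Jost pair} consists of ${\rm SL}(2,{\bf C})$-valued functions $\Psi_\pm(p,w)$, continuous for $\Im w\geq0$ and holomorphic in ${\bf C}^+$, such that

(a) $\Psi_\pm(p,w)=\Phi(p,q;w)\Psi_\pm(q,w)$;

(b) $\Psi_\pm(p+2\pi,w+2\pi)=\Psi_\pm(p,w)$;

(c) $\Psi_+$ is real for $w\leq u$, and $\Psi_-$ is real for $w\geq v$;

(d) $\Psi_\pm(p,w)(\mp w)^J\to I$ as $w\to\infty$ with $\pm\Re w$ bounded above.}

\prop1
{\it Every $G\in{\cal S}$ has a Jost pair. Each member is unique up to right multiplication by a real element of $\N$. If $\det J>-\frac14$ one may take
\begin{equation}
\Psi_\pm(p,w)=\lim_{n\to\infty}\Phi(p,p\pm2\pi n;w)\,(2\pi n)^{-J}.
\label{limit}
\end{equation}
For every $J$, formula (\ref{limit}) holds when applied to $\eta$, and
\begin{equation}
\Psi_\pm\eta=(\mp w)^{-\nu}\left(\eta+O(w^{-1})\right),\qquad|\arg(\mp w)|\leq3\pi/4 .
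\label{column}
\end{equation}
For hyperbolic $J$ the remaining column is given by the quadrature (\ref{second}) below.}

\proof
We treat $\Psi_+$; reversing the signs of $X$ and $w$ gives the other case. Fix $p$ and put $Y(w)=\Psi_+(p,w)$. Conditions (a) and (b) amount to
\begin{equation}
Y(w-2\pi)=B(w)Y(w).
\label{difference}
\end{equation}
It suffices to find, in some left half-plane, a holomorphic unimodular solution which is real on the real axis and has $Y(-w)^J\to I$. Equations (\ref{difference}) and (a) then extend it to all $w$ and $p$, preserving (c) and (d).

Put $z_n=2\pi n-w$, with $|z_0|$ large and $|\arg z_0|\leq3\pi/4$, so that $|z_n|$ is comparable to $|z_0|+n$. By (\ref{B}),
\[
B(w-2\pi m)^{-1}=(z_{m+1}/z_m)^J+R_m,\qquad R_m=O(|z_m|^{-2}).
\]
The product of these matrices for $m=0,\dots,n-1$ is $\Phi_n=\Phi(p,p+2\pi n;w)$. Telescoping gives
\begin{equation}
\Phi_nz_n^{-J}=z_0^{-J}+\sum_{m<n}\Phi_mR_mz_{m+1}^{-J}.
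\label{telescope}
\end{equation}
For any $\kappa>\Re\nu$ and $n\geq m$ we have $(z_n/z_m)^{\pm J}=O(|z_n/z_m|^\kappa)$. Multiplying (\ref{telescope}) on the right by $z_n^J$ and applying the discrete Gronwall inequality, we get $\Phi_n=O(|z_n/z_0|^\kappa)$.

Now multiply (\ref{telescope}) by $z_0^J$ instead. The $m$th term of the sum is $O(|z_m/z_0|^{2\kappa}|z_m|^{-2})$. If $\Re\nu<\frac12$ we can take $2\kappa<1$, and the series converges to a quantity of order $1/|z_0|$. This proves (\ref{limit}) and (d). Applied to $\eta$, the $m$th term is $O(|z_m/z_0|^{\kappa-\Re\nu}|z_m|^{-2})$. This gives convergence and (\ref{column}) for every $J$.

Suppose $\nu>0$, and let $y(w)$ be the vector solution of (\ref{difference}) just found. In a far left half-plane put
\[
y_1(w)=\frac{\tilde\eta}{\det(y(w),\tilde\eta)},\qquad b(w)=\det\Big(B(w)y_1(w),\,y_1(w-2\pi)\Big).
\]
Then $By_1(w)=y_1(w-2\pi)+b(w)y(w-2\pi)$, and $b=O(|w|^{2\nu-2})$ by (\ref{B}). Let $F$ be a primitive of $b$, real on the real axis. It is $O(|w|^\mu)$ for some $0\leq\mu<2\nu$. Define
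\begin{equation}
Y\eta=y,\quad Y\tilde\eta=y_1+cy,\quad c(w)=-\frac1{8\pi}\int_{-\infty}^\infty ds\,\frac{F(w+\pi+is)}{\cosh^2(s/2)} .
\label{second}
\end{equation}
The difference $c(w-2\pi)-c(w)$ is the residue of $F(w+z)/(4\sin^2(z/2))$ at $z=0$, which is $b(w)$. So $Y$ solves (\ref{difference}). It is unimodular and real on the real axis, and $c=O(|w|^\mu)$ gives (d).

If $\tilde\Psi_+$ is another choice, $U=\Psi_+^{-1}\tilde\Psi_+$ is independent of $p$, periodic in $w$, real on the real axis and polynomially bounded. By reflection it is entire, and hence constant. By (d) and (\ref{shear}) it lies in $\N$. Elements of $\N$ fix $\eta$, so the statements about $\Psi_\pm\eta$ hold for every Jost pair.\quad\qed
\bigskip

In (a) we may take $q$ so far to the right (or left) that $\Psi_\pm(q,\cdot)$ is holomorphic near $w$, by reflection. It follows that $\Psi_\pm(p+a,w+a)$ is smooth in $a$, with continuous derivatives. In particular $(\partial_X+\partial_w)\Psi_\pm$ is continuous up to the real axis, so locally
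\begin{equation}
\partial_w\Psi_\pm=-(\lambda j_u+\lambda^{-1}j_v)\Psi_\pm+O(1).
\label{branch}
\end{equation}

We can now define the new variables. For real $w$ set
\begin{equation}
M_\pm(w)=\Psi_\pm(p,w)^\dagger\,G(p)\,\Psi_\pm(p,w),\qquad u(p)\leq w\leq v(p).
\label{M}
\end{equation}
By (\ref{metric}) the right side is constant on the wedge $u\leq w\leq v$. Every slice crosses this wedge, so {\it $M_\pm$ can be computed on any slice, with the same result}. Evaluating on the edges of the wedge shows that $M_\pm$ are real. They are therefore smooth $2\pi$-periodic loops in ${\bf H}^2$. For hyperbolic $J$, replacing $\Psi_\pm$ by $\Psi_\pm(I+cN)$ adds $c\,\eta^{\rm T}M_\pm\eta$ to $\eta^{\rm T}M_\pm\tilde\eta$. We make the Jost pair unique by requiring
\begin{equation}
\int_0^{2\pi}dw\;\eta^{\rm T}M_\pm(w)\,\tilde\eta=0 .
\label{normal}
\end{equation}
By uniqueness, the translation $G(p)\to G(p+a)$ acts as $\Psi_\pm(p,w)\to\Psi_\pm(p+a,w+a)$, and so as
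\begin{equation}
J\to J,\qquad M_\pm(w)\to M_\pm(w+a).
\label{action}
\end{equation}

To describe the range of these variables we use two standard facts about matrix functions on a circle, of H\"older class $C^\alpha$ with $0<\alpha<1$ \cite{WM,CG,PS}.

\medskip
(F1) An invertible function $V$ can be written $Z_+^{-1}\Lambda Z_-$. The $Z_\pm$ are holomorphic, invertible and $C^\alpha$ on the two closed sides of the circle. The matrix $\Lambda$ is diagonal, and its entries are integer powers of a M\"obius function with a prescribed zero and pole on opposite sides. The factors are smooth if $V$ is. For $V$ near $I$ one has $\Lambda=I$, and the factors can be chosen to depend smoothly on $V$ in $C^\alpha$.

(F2) A positive definite function on the unit circle equals $h^\dagger h$, with $h$ holomorphic in the disc, and invertible and $C^\alpha$ on its closure. Even among continuous factors, $h$ is unique up to a constant unitary matrix on the left. It is smooth if the function is. Normalized by $h(0)>0$, it depends smoothly on the function in $C^\alpha$.
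\medskip

The factors in (F1) are also smooth up to any arc on which $V$ is smooth. To see this, compare them, using Morera's theorem, with the factors of a smooth function which agrees with $V$ locally.

Apply (F2) in the variable $e^{iw}$ to write $M_\pm=h_\pm^\dagger h_\pm$, with $h_\pm$ periodic, unimodular and holomorphic in ${\bf C}^+$. The points
\begin{equation}
m_\pm=h_\pm(i\infty)^\dagger h_\pm(i\infty)\in{\bf H}^3
\end{equation}
depend only on $M_\pm$. They are matrix versions of the geometric mean.

\bigskip\noindent
{\bf Definition.} {\it Let $J\in{\rm sl}(2,{\bf R})$ and let $M_\pm$ be smooth $2\pi$-periodic loops in ${\bf H}^2$. The triple $(J,M_+,M_-)$ is {\rm admissible} if
\begin{equation}
m_-=C^\dagger m_+C\quad\mbox{for some}\quad C\in e^{-i\pi J}\N,
\label{match}
\end{equation}
and, when $J$ is hyperbolic, (\ref{normal}) holds.}
\bigskip

These are three real conditions. If $J$ is not hyperbolic, $C=e^{-i\pi J}$ and (\ref{match}) is an equation in ${\bf H}^3$. If $J$ is hyperbolic, writing (\ref{match}) in the basis $(\eta,\tilde\eta)$ reduces it to $\eta^{\rm T}m_+\eta=\eta^{\rm T}m_-\eta$, the off-diagonal entry serving to determine $C$. For an admissible triple we always choose the factors so that $h_-(i\infty)=h_+(i\infty)C$. Then
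\begin{equation}
S=h_+^{-1}h_-
\end{equation}
is determined by the triple, $S(i\infty)=C$, and $S^\dagger M_+S=M_-$ on the real axis.

\prop2
{\it The triple of any $G\in{\cal S}$ is admissible, and $\Psi_-=\Psi_+S$.}

\proof
The matrix $S_1=\Psi_+^{-1}\Psi_-$ is independent of $p$, periodic and polynomially bounded. It is thus holomorphic in the disc $|e^{iw}|<1$, and tends exponentially to a limit $C$ at $i\infty$. In ${\bf C}^+$ we have $-w=e^{-i\pi}w$, so (d) gives $w^{-J}e^{i\pi J}Cw^J\to I$ as $w\to i\infty$. By (\ref{shear}), $C\in e^{-i\pi J}\N$. By (\ref{M}), $M_-=S_1^\dagger M_+S_1$, so we may take $h_-=h_+S_1$. This gives (\ref{match}) and $S_1=S$.\quad\qed
\bigskip

The next result recovers $G$ from its triple by an extremal problem of Szeg\H o type. Given $p$ and $\xi\in{\bf R}^2$, let ${\cal F}$ be the set of ${\bf C}^2$-valued functions $f$, continuous for $\Im w\geq0$ and holomorphic in ${\bf C}^+$, with two properties. First, $f$ is real for $w\leq u$, and $(-w)^{-J}f\to\xi$ as $w\to\infty$ with $\Re w\leq0$. Second, $S^{-1}f$ is real for $w\geq v$, and $w^{-J}S^{-1}f\to\xi$ as $w\to\infty$ with $\Re w\geq0$.

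\prop3
{\it The triple $(J,M_+,M_-)$ determines $G$. Explicitly,}
\begin{equation}
\xi^{\rm T}G(p)\,\xi=\min_{f\in{\cal F}}\ \frac1\pi\int_u^v dw\,\frac{f^\dagger M_+f}{\sqrt{(w-u)(v-w)}} .
\label{inverse}
\end{equation}

\proof
The formulas
\begin{equation}
w=X+\frac T2\left(\zeta+\frac1\zeta\right),\qquad\lambda=\frac{1-\zeta}{1+\zeta}
\label{zeta}
\end{equation}
identify the disc $|\zeta|<1$ with the complement of $[u,v]$ in the $w$ sphere. For $f\in{\cal F}$, the function $F=\Psi_+f=\Psi_-S^{-1}f$ is real on the real axis outside $[u,v]$ and tends to $\xi$ at infinity. By reflection it is holomorphic in the disc, say $F=\xi+\sum_{n\geq1}F_n\zeta^n$, and continuous on the closure. By (\ref{M}) and Parseval's identity, the expression to be minimized equals $\xi^{\rm T}G\xi+\sum_{n\geq1}F_n^\dagger GF_n$. The lower bound $\xi^{\rm T}G\xi$ is attained by $f=\Psi_+^{-1}\xi$, which belongs to ${\cal F}$.\quad\qed

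\prop4
{\it Every admissible triple comes from some $G\in{\cal S}$. Hence $G\mapsto(J,M_+,M_-)$ is a bijection from ${\cal S}$ onto the admissible triples.}

\proof
Extend $S$ to the lower half-plane by $S(\bar w)=\overline{S(w)}$. Fix $p$ and use (\ref{zeta}). Let $\Delta_\pm$ be the closed half-discs $\mp\Re\zeta\geq0$, and put $P_\pm=(\mp T/2\zeta)^{-J}$ there. On their common diameter put $V=P_+SP_-^{-1}$. This function is smooth except at $\zeta=0$. On each side of that point, by (\ref{match}), $V-I$ vanishes to infinite order, apart from a constant multiple of $|\zeta/T|^{2\nu}N$ when $J$ is hyperbolic. So $V$ lies in $C^\alpha$ for some $\alpha>0$, and depends smoothly on $p$ in that norm.

We seek a positive matrix $G$, and invertible $Z_\pm\in C^\alpha(\Delta_\pm)$ holomorphic in the interiors, with $Z_\pm(0)=I$, such that $\Psi_\pm=Z_\pm P_\pm$ satisfy
\begin{equation}
\eqalign{
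\Psi_-=\Psi_+S&\quad\mbox{on the diameter},\cr
\Psi_\pm^\dagger G\Psi_\pm=M_\pm(w)&\quad\mbox{on the two semicircles}.}
\label{RH}
\end{equation}

{\it Step 1: solution of (\ref{RH}).} The first condition reads $Z_-=Z_+V$. At a point $p_0$, extend $V$ smoothly and invertibly to the rest of the circle $i{\bf R}\cup\{\infty\}$. Apply (F1) with the M\"obius function $(\zeta-2)/(\zeta+2)$. Then $\Lambda$ is holomorphic and invertible on the unit disc and can be absorbed into $Z_-$. For $p$ near $p_0$, extend $V(p)-V(p_0)$ past the ends of the diameter by a linear smooth extension operator \cite{Seeley}. Then $Z_+(p_0)V(p)Z_-(p_0)^{-1}$ is near $I$, and (F1) gives factors $Z_\pm(p)$ which are smooth in $p$.

The matrices $(\Psi_\pm^\dagger)^{-1}M_\pm\Psi_\pm^{-1}$ now fit together into a smooth positive function on $|\zeta|=1$. Indeed, $\Psi_+$ continues across the diameter as $\Psi_-S^{-1}$, and $S^\dagger M_+S=M_-$. Write this function as $h^\dagger h$ using (F2). With $L=h(0)Z_+(0)$, replace $Z_\pm$ by $L^{-1}hZ_\pm$ and put $G=L^\dagger L$. This solves (\ref{RH}).

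For two solutions, $\tilde Z_\pm Z_\pm^{-1}$ is a single holomorphic function $R$ on the disc, with $R(0)=I$ and $R^\dagger\tilde GR=G$ on the circle. By (F2), $R=I$, so the solution is unique. It is consequently defined for all $p$, smooth in $p$, periodic in $X$, and real in the sense that $\bar G=G$ and $\overline{Z_\pm(\bar\zeta)}=Z_\pm(\zeta)$. For fixed $p$ it is smooth up to the circle. The function $\det Z_\pm$ is holomorphic and non-vanishing on the disc, with constant modulus on the circle. So it equals 1, and $G\in{\bf H}^2$.

{\it Step 2: the field equation.} Let $a=(\partial_u\Psi_\pm)\Psi_\pm^{-1}$, with the derivative taken at fixed $w$:
\[
\partial_u|_w=\partial_u|_\zeta-\frac\lambda{2T}\,\zeta\partial_\zeta .
\]
Since $S$ depends only on $w$, both signs give the same $a$, which is holomorphic for $0<|\zeta|<1$.

We claim that $a\to0$ at $\zeta=0$. The relation $Z_-=Z_+V$ continues $Z_\pm$ to the sectors $|\arg(\mp\zeta)|\leq3\pi/4$, where they still tend to $I$. Cauchy's estimate then gives $\zeta\partial_\zeta Z_\pm\to0$ in $\Delta_\pm$. Also $\partial_u|_\zeta Z_\pm\to0$, because $Z_\pm(0)=I$ for all $p$. Finally, $\partial_u|_w\ln(T/\zeta)=(\lambda-1)/2T\to0$. This proves the claim.

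Thus $a$ is holomorphic in the disc, and $(1+\zeta)a$ is continuous on its closure. Differentiating the second line of (\ref{RH}) at fixed $w$ shows that $G(a+j_u)$ is anti-Hermitian on the circle. By reflection it is rational, with at most a simple pole at $\zeta=-1$. So it equals $b_0+\lambda b_1$, with $b_0$ anti-Hermitian and $b_1$ Hermitian. At $\zeta=0$ we find $b_0+b_1=\frac12G_u$. Hence $b_0=0$ and $a=(\lambda-1)j_u$. The same argument, with $\partial_v|_w=\partial_v|_\zeta+(2T\lambda)^{-1}\zeta\partial_\zeta$, applies to $v$. Therefore $d\Psi_\pm=A\Psi_\pm$, and $G\in{\cal S}$ by (\ref{flat}).

{\it Step 3: the triple of $G$.} Extend $\Psi_\pm$ to $\Im w\geq0$ by $\Psi_-=\Psi_+S$. They satisfy (a)--(d) with the given matrix $J$. As $w\to-\infty$ we have $w(\partial_w\Psi_+)\Psi_+^{-1}\to-J$, so
\[
B(w)=\Psi_+(p,w-2\pi)\Psi_+(p,w)^{-1}=I+2\pi J/w+o(1/w).
\]
By (\ref{B}), $J$ is the charge of $G$. By (\ref{RH}), its loops are the given $M_\pm$.\quad\qed

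\section{The observables}

Three things remain to be done. We must express $\P$ in the new variables, find an observable which fixes the constant in $k$, and reduce by translations. The first two will follow from one formula for $k$.

Write $d^2w=d\,\Re w\wedge d\,\Im w$. For a nowhere zero holomorphic function $s:{\bf C}^+\to{\bf C}^2$, define a 2-form on the space ${\bf H}^3\times{\bf C}^+$ of pairs $(H,w)$ by
\begin{equation}
\sigma(s)=\frac{\Im\left(\frac12ds^\dagger\wedge H\,ds+s^\dagger dH\wedge ds+\frac14s^\dagger dH\wedge H^{-1}dH\,s\right)}{s^\dagger Hs}.
\end{equation}

\prop5
{\it Let $\Theta(r,w)\in{\rm SL}(2,{\bf C})$ be smooth in a real parameter $r$ and holomorphic in $w$. Put $H=\Theta^\dagger\Theta$, $\chi=\Theta s$, $a=\Theta_r\Theta^{-1}$ and $b=a+a^\dagger$. Then the form
\begin{equation}
\omega(s)=\rho\,d^2w+dr\wedge\Im(f\,dw),\quad\rho=\frac{|\chi_w|^2}{|\chi|^2},\quad f=\frac{\chi^\dagger b\chi_w}{|\chi|^2}
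\end{equation}
is closed. For any $s_1$ and $s_2$, the form $\sigma(s_1)-\sigma(s_2)$ is closed, and its pull-back by $(r,w)\mapsto(H,w)$ is $\omega(s_1)-\omega(s_2)$.}

\proof
Closure of $\omega$ means $\rho_r=2\Re f_{\bar w}$. Using $\chi_r=a\chi$ and $\chi_{\bar w}=0=a_{\bar w}$, we find
\[
|\chi|^4(2\Re f_{\bar w}-\rho_r)=|\chi|^2\chi_w^\dagger b\chi_w+|\chi_w|^2\chi^\dagger b\chi-2\Re[(\chi_w^\dagger\chi)(\chi^\dagger b\chi_w)] .
\]
In an orthonormal basis whose first vector is along $\chi$, the right side is seen to be $|\det(\chi,\chi_w)|^2\,\tr b$, which is zero.

Put $K=H^{-1}dH$. Then $\chi_w=\Theta(s'+K_ws)$, so
\begin{eqnarray*}
(s^\dagger Hs)\rho=s'^\dagger Hs'+2\Re(s^\dagger H_{\bar w}s')+s^\dagger HK_{\bar w}K_ws,\\
(s^\dagger Hs)f=s^\dagger H_rs'+s^\dagger HK_rK_ws .
\end{eqnarray*}
Traceless $2\times2$ matrices obey $K_1K_2=\frac12[K_1,K_2]+\frac12\tr(K_1K_2)I$. The trace terms contribute to $\omega(s)$ a form independent of $s$, and the other terms are the pull-back of $\sigma(s)$.

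It follows that $d(\sigma(s_1)-\sigma(s_2))$ pulls back to zero for every $\Theta$. At a given point the value and first derivatives of $H$ can be prescribed freely by choice of $\Theta$. The resulting tangent 3-vectors span all 3-vectors of ${\bf H}^3\times{\bf C}^+$, so this 3-form vanishes.\quad\qed
\bigskip

For $G\in{\cal S}$ we apply this with
\begin{equation}
\Theta=G^{1/2}\Psi_+h_+^{-1}=G^{1/2}\Psi_-h_-^{-1},\qquad s_\pm=h_\pm\eta .
\end{equation}
If $\nu$ is not real, every expression below which involves $(\nu,\eta)$ is to be averaged with the same expression for $(\bar\nu,\bar\eta)$. The proof of (\ref{column}) applies to both. Put $\psi_\pm=\Psi_\pm\eta$, $\beta=\sigma(s_+)-\sigma(s_-)$, and
\begin{equation}
\rho_\pm=\frac{(\partial_w\psi_\pm)^\dagger G\,\partial_w\psi_\pm}{\psi_\pm^\dagger G\psi_\pm}.
\end{equation}
Let $D_\pm^R\subset{\bf C}^+$ be the quarter-discs $|w-X|<R$, $\pm(X-\Re w)>0$. Let $\Sigma(p)$ be the surface $(t,y)\mapsto(H(p,X+iy)^t,\,X+iy)$, where $0\leq t\leq1$ and $y>0$, oriented by $dt\wedge dy$. Define
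\begin{equation}
\eqalign{
W(p)=&\lim_{R\to\infty}\left[\sum_\pm\int_{D_\pm^R}\rho_\pm\,d^2w-\pi|\nu|^2\ln R\right]\cr
&+\pi\,\Re\nu\;\ln(\eta^\dagger G\eta)-\int_{\Sigma(p)}\beta .}
\label{W}
\end{equation}

These integrals converge. By (\ref{branch}), $\rho_\pm$ is integrable near $u$ and $v$. By (\ref{column}) and Cauchy's estimate,
\begin{equation}
\partial_w\psi_\pm=-\frac\nu w\psi_\pm+O(|w|^{-2}|\psi_\pm|)
\label{far}
\end{equation}
in the respective quadrants, so $\rho_\pm=|\nu/w|^2+O(|w|^{-3})$. Finally, $s_-(i\infty)=e^{-i\pi\nu}s_+(i\infty)$, and $\sigma(s)$ is unchanged by constant rescaling of $s$. Since $H$ and its derivatives grow at most polynomially, $\beta$ decays exponentially along $\Sigma$. The function $W$ does not depend on the remaining common unitary factor in $h_\pm$. It is periodic and transforms as a scalar under translations.

\prop6
{\it For $G\in{\cal S}$ and $k$ as in (\ref{dk}),}
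\begin{equation}
dW=\frac\pi2\,dk+\left[\int_0^\infty dy\left(\frac{|s_+'|^2}{|s_+|^2}-\frac{|s_-'|^2}{|s_-|^2}\right)(X+iy)\right]dX .
\label{dW}
\end{equation}

\proof
Let $p$ move along a curve with parameter $r$, and denote $d/dr$ by a dot. Remove half-discs of radius $\epsilon$ about $u$ and $v$ from $D_\pm^R$, and cut $\Sigma$ off at $y=R$. The forms $\omega(s_\pm)$ and $\beta$ are closed. The derivative of each integral is therefore the integral, over the boundary, of the form contracted with the velocity of the boundary. By (\ref{metric}),
\[
f_\pm=\frac{\psi_\pm^\dagger(\Re\lambda\;G_u\dot u+\Re\lambda^{-1}\,G_v\dot v)\,\partial_w\psi_\pm}{\psi_\pm^\dagger G\psi_\pm}.
\]
We list the contributions as $\epsilon\to0$ and $R\to\infty$. All limits are locally uniform in $r$.

(i) {\it The real axis} contributes $\int\Im f_\pm\,dw$. Between $u$ and $v$ we have $f_\pm=0$. Outside, the relevant $\Psi_\pm$ and $\lambda$ are real, so $f_\pm$ is real, after averaging if necessary. The contribution is zero.

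(ii) {\it The small semicircles} are traversed clockwise. Near $u$, equation (\ref{branch}) and the identity $j_u^2=\frac12(\tr j_u^2)I$ give, up to $O(\epsilon^{-1/2})$,
\[
\rho_+=\frac12|\lambda|^2\tr j_u^2,\qquad f_+=-\frac12(\lambda^2+|\lambda|^2)\,\dot u\,\tr j_u^2 .
\]
Here $\lambda^2=1-2T/(w-u)$. The terms in $|\lambda|^2=2T/\epsilon+O(1)$ drop out, because $\int d\,\Im w=0$ on the semicircle. Since $\int\lambda^2dw\to2\pi iT$, the contribution is $-\pi T\dot u\,\tr j_u^2$. Near $v$ we have $\lambda^{-2}=1+2T/(w-v)$, and in the same way we get $\pi T\dot v\,\tr j_v^2$. The sum is $\frac\pi2\dot k$.

(iii) {\it The large arcs.} By (\ref{column}) and (\ref{far}), $f_\pm=-(\nu/w)\,\partial_r\ln(\eta^\dagger G\eta)+O(R^{-2})$. The contribution is $-\pi\Re\nu\;\partial_r\ln(\eta^\dagger G\eta)$, which cancels the derivative of the logarithm in (\ref{W}).

(iv) {\it The common vertical edge} of $D_\pm^R$ carries $\omega(s_+)-\omega(s_-)$, directed upward. By Proposition 5 it cancels against the edge $t=1$ of $\Sigma$.

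(v) {\it The other edges of $\Sigma$.} The edge $y=R$ gives an exponentially small term. The edge $y=0$ is a single point, since $H(p,X)=I$ by (\ref{M}). On the edge $t=0$ we have $H=I$ and $\sigma(s)=|s'|^2|s|^{-2}d^2w$. This edge gives the last term of (\ref{dW}).\quad\qed
\bigskip

For a smooth loop $M=h^\dagger h$ in ${\bf H}^2$, define the energy
\begin{equation}
\E(M)=\frac1\pi\int_{0<\Re w<2\pi,\ \Im w>0}\frac{|h'(w)\eta_0|^2}{|h(w)\eta_0|^2}\,d^2w .
\label{E}
\end{equation}
Define also the phase space function
\begin{equation}
\Q=\frac1{2\pi}\int_0^{2\pi}dx\,X'\left[\gamma-\ln(X'^2-T'^2)-\frac2\pi W(p(x))\right].
\end{equation}
Like $M_\pm$, it is computed from the data on one slice, without solving (\ref{field}).

\prop7
{\it The residual constraint function is
\begin{equation}
\P=2\left[\E(M_-)-\E(M_+)\right].
\label{PE}
\end{equation}
The function $\Q$ is an observable, and adding a constant to $k$ adds the same constant to $\Q$.}

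\proof
Integrate (\ref{dW}) over a period. This gives (\ref{PE}), except that $\eta$, averaged with $\bar\eta$, stands in place of $\eta_0$ in (\ref{E}). Apply Proposition 5 with $\Theta=h$ and constant $s$. It shows that this replacement changes $\pi\E$ by the integral of the closed form $\frac12\sigma(\eta)+\frac12\sigma(\bar\eta)-\sigma(\eta_0)$ over the disc $h^\dagger h$ in ${\bf H}^3$. The form vanishes on ${\bf H}^2$, which contains the boundary of the disc. Both spaces are contractible, so the integral is zero.

On $\bar\Gamma$ the function $k-2W/\pi$ is periodic, and by (\ref{dW}) it depends on $X$ alone. Its mean value $\Q$ is therefore independent of the slice and of the origin of $X$. The last statement holds because $W$ depends only on $G$.\quad\qed
\bigskip

It remains to reduce by the circle action (\ref{action}). Let $M_\pm^0$ be the mean values of the matrices $M_\pm$; they are invariant. List the Fourier coefficients of positive frequency as
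\begin{equation}
c_\alpha=\frac1{2\pi}\int_0^{2\pi}dw\,e^{-inw}M_\pm(w)_{ab},\qquad\alpha=(\pm,a,b,n),\quad n_\alpha=n\geq1 .
\end{equation}
A translation by $\theta$ multiplies $c_\alpha$ by $e^{in_\alpha\theta}$. The following monomials are thus observables:
\begin{equation}
I_{\alpha\beta}=c_\alpha^{\,n_\beta/d}\;\bar c_\beta^{\,n_\alpha/d},\qquad d=\gcd(n_\alpha,n_\beta).
\label{I}
\end{equation}
Two-variable monomials of this kind are known to separate the orbits of finite cyclic groups \cite{CCC}. We need the corresponding statement for the circle.

\prop8
{\it Two pairs of loops with the same $M_\pm^0$ and $I_{\alpha\beta}$ differ by a common translation.}

\proof
Denote their coefficients by $c_\alpha$ and $\tilde c_\alpha$. From $I_{\alpha\alpha}$ we get $|c_\alpha|=|\tilde c_\alpha|$. For $c_\alpha\neq0$, the solutions $\theta$ of $\tilde c_\alpha=e^{in_\alpha\theta}c_\alpha$ form a coset $\theta_\alpha+(2\pi/n_\alpha){\bf Z}$. Equality of $I_{\alpha\beta}$ says that $\theta_\alpha-\theta_\beta\in(2\pi d/n_\alpha n_\beta){\bf Z}$, that is, the two cosets meet. After a shift and a rescaling, any finite number of the cosets are residue classes of integers. Being pairwise compatible, they have a common point by the Chinese remainder theorem. By compactness of the circle, all the cosets have a common point.\quad\qed
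\bigskip

We now combine these results with the description of $\hat\Gamma$ in \S3. Proposition 4 replaces $G$ by its triple. Proposition 7 replaces $k$ by $\Q$ and the condition $\P=0$ by equality of the energies. Proposition 8 takes care of the translations. This proves our main result.

\bigskip\noindent
{\bf Theorem.}

{\it The variables $(\ell,\Q,J,M_+,M_-)$ define a bijection from the reduced phase space of the unpolarized Gowdy model onto
\begin{equation}
{\bf R}^+\times{\bf R}\times\Big\{(J,M_+,M_-)\ \mbox{admissible}:\ \E(M_+)=\E(M_-)\Big\}\Big/S^1,
\end{equation}
where $S^1$ acts by (\ref{action}). On the entire phase space, every observable is equivalent to a function
\begin{equation}
F=F(\ell,\Q,J,M_\pm^0,I_{\alpha\beta}),
\end{equation}
and every such function is an observable.}
\bigskip

The spacetime metric is recovered from these variables by (\ref{inverse}) and (\ref{dk}), with $\Q$ supplying the constant of integration.

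To compare with \cite{Torre}, let $G={\rm diag}(e^\varphi,e^{-\varphi})$ and expand
\[
\varphi=\frac{q_0+p_0\ln T}{\sqrt{2\pi}}+\frac1{\sqrt2}\,\Re\sum_{n\neq0}a_nH_0^{(2)}(|n|T)\,e^{-inX}.
\]
This is the scalar field of \cite{Torre}, up to a rescaling and a shift of its zero modes. Now $J={\rm diag}(p_0,-p_0)/\sqrt{8\pi}$, the transport is an ordinary exponential, and $M_\pm={\rm diag}(e^{\mu_\pm},e^{-\mu_\pm})$ with $\mu_\pm$ linear in $\varphi$. A mode $\phi(T)e^{inX}$ with $n>0$ contributes $T(\phi'\phi_1-\phi\phi_1')e^{inw}$ to $\mu_+$, where
\[
\phi_1(T)=\int_T^\infty\frac{e^{iny}\,dy}{\sqrt{y^2-T^2}}=\frac{i\pi}2H_0^{(1)}(nT),
\]
and similarly for $\mu_-$. The Wronskian of the Hankel functions then gives
\begin{equation}
\mu_\pm(w)=\frac{q_0+p_0\ln2}{\sqrt{2\pi}}+\sqrt2\;\Re\sum_{n>0}a_{\mp n}e^{\pm inw}.
\end{equation}
From (\ref{E}) we get $\E(M_\pm)=\frac12\sum_{n>0}n|a_{\mp n}|^2$. So (\ref{PE}) becomes $\P=\sum_nn|a_n|^2$, in agreement with Proposition 4 of \cite{Torre}. The proof of Proposition 8 applies with $a_{-n}$ and $\bar a_n$, $n\geq1$, as the coefficients $c_\alpha$. Hence $\ell$, $\Q$, $q_0$, $p_0$ and the monomials (\ref{I}) in these amplitudes are complete for the polarized model. This removes the restriction $a_1\neq0$ made in \cite{Torre}, and includes the homogeneous solutions, where the constraint surface is singular.

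We close with two limitations. First, the Theorem asserts a bijection of sets. The normalization (\ref{normal}) and the choice of $\eta$ change character at $\det J=0$, and we do not claim that our functions are continuous across this gauge invariant locus. Second, we have not computed the Poisson algebra of $M_\pm$. The results of \cite{KS} for cylindrical waves suggest that it is nonlinear, in contrast to the canonical brackets of the polarized amplitudes.

\end{document}
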